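# A short proof of the Painlevé II formula for the Tracy–Widom distribution at β = 6

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary and unconditional proof of the formula of Rumanov and Grava–Its–Kapaev–Mezzadri for the β = 6 Tracy–Widom distribution. The β = 6 solution of the Bloemendal–Virág equation is obtained from the β = 2 solution by a first-order differential operator. The coefficients of this operator come from a single positive Neumann series. No auxiliary Lax pair, Stokes data or Riemann–Hilbert problem is used.

## 1. Introduction

### 1.1. The two inputs

We use two published theorems, both of which are also inputs of [GIKM].

**Bloemendal–Virág** [BV, Theorem 1.7]. *For β > 0, the equation*
$$F_t+\tfrac2\beta F_{xx}+(t-x^2)F_x=0$$
*has a unique bounded smooth solution $F(x,t;\beta)$ on $\mathbb R^2$ such that*
$$F\to1\ \text{ as }x,t\to+\infty\text{ together},\qquad F\to0\ \text{ as }x\to-\infty\text{ with }t\text{ bounded above}.\tag{1}$$
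*The Tracy–Widom distribution function is $F_\beta(t)=\lim_{x\to+\infty}F(x,t;\beta)$.*

By scaling, $F(3^{-1/3}x,3^{-2/3}t;6)$ is the unique bounded smooth function that satisfies (1) and is annihilated by
$$\mathcal L=3\partial_t+\partial_x^2+(t-x^2)\partial_x .$$

**Hastings–McLeod** [HM]. *The equation $u''=tu+2u^3$ has a unique solution on $\mathbb R$ with*
$$u\sim \operatorname{Ai}(t)\sim\frac{e^{-\frac23t^{3/2}}}{2\sqrt\pi\,t^{1/4}}\quad(t\to+\infty),\qquad u\sim\sqrt{-t/2}\quad(t\to-\infty),$$
*and this solution is positive.*

### 1.2. Statements

For the Hastings–McLeod solution put
$$r=-\frac{u'}u,\qquad v=u'^2-tu^2-u^4,\qquad w=\frac v{u^2}=r^2-t-u^2,$$
$$E=\exp\Big(-\int_t^\infty u\Big),\qquad \tau=\exp\Big(-\frac13\int_t^\infty v\Big),\qquad \theta(x,t)=\frac{x^3}3-xt .$$
The Painlevé equation gives $v'=-u^2$ and $r'=r^2-t-2u^2$. Its standard Lax pair [FN], normalized as in [BV], is
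$$f_x=u^2f-(xu+u')g,\qquad g_x=(u'-xu)f+(x^2-t-u^2)g,\tag{2}$$
$$f_t=ug,\qquad g_t=uf-xg.\tag{3}$$

Define smooth functions $f,g$ on $\mathbb R^2$ by (2) and $f(0,t)=g(0,t)=E(t)$. They also satisfy (3). Indeed, write (2) and (3) as $\psi_x=X\psi$ and $\psi_t=Y\psi$. The Painlevé equation is the identity $X_t-Y_x+XY-YX=0$. So $\psi_t-Y\psi$ solves (2), and it vanishes at $x=0$ because $E'=uE$.

It is known that $F(x,t;2)=\tau^3f$ [BV], but we do not use this.

**Theorem 1.** *The linear system*
$$3A'=-u^2n,\qquad 3n'=4rn-2A-2wp,\qquad 3p'=2rp-n\tag{4}$$
*has exactly one solution that is bounded as $t\to+\infty$ and has $A(+\infty)=1$. Its components are positive on $\mathbb R$, and*
$$F(3^{-1/3}x,3^{-2/3}t;6)=\tau\,(Af+nf_t+pf_x),\qquad F_6(3^{-2/3}t)=\tau A .$$

In [GIKM] the result is expressed through functions $q$ (there $q_2$), $\alpha$ and $\kappa$ satisfying
$$3q'=2\alpha q-r(1+q)(2-q),\qquad 3\alpha'=2\alpha^2-r\alpha(2-q)-\tfrac t2(1+q)-u^2(3+q),\tag{5}$$
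$$3\kappa'/\kappa=v-2\alpha+\tfrac r2(1-2q),\tag{6}$$
and through the function
$$G=\kappa u^{1/2}\Big[f+\frac1u\Big(\alpha-\frac{1+q}2x\Big)g\Big].\tag{7}$$
Their $\omega$ is $-v$. Their wave function is matched with $(f,g)$ in Section 6.

**Theorem 2.**

(a) *Let $u$ be any solution of Painlevé II on an interval where it does not vanish. For any solutions of (2), (3), (5) and (6), the function (7) satisfies $\mathcal LG=0$.*

(b) *Let $u,f,g$ be as in Theorem 1. Exactly one solution of (5) near $+\infty$ satisfies*
$$1+q=O(u^2/\sqrt t),\qquad \alpha=O(u^2).\tag{8}$$
*It extends smoothly to $\mathbb R$, with $|q|<1$. As $t\to+\infty$ it satisfies $1+q\sim u^2/(2t)$ and $\alpha\sim3u^2/(4\sqrt t)$. With the normalization $\kappa u^{1/2}\to1$, the function (7) equals $F(3^{-1/3}x,3^{-2/3}t;6)$, and for all real $t$*
$$F_6(3^{-2/3}t)=\frac{1-q}2\exp\Big(\frac13\int_t^\infty\big(2\alpha+r(1+q)-v\big)\Big).\tag{9}$$
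*If $q$ has no zero in $[t,\infty)$, so that the next integrand is defined, then also*
$$F_6(3^{-2/3}t)=\frac{q-1}{2q}\exp\Big(\frac13\int_t^\infty\Big(2r\frac{1+q}q-v\Big)\Big).\tag{10}$$

### 1.3. Previous work and what is new

Rumanov [R] found the formula by a partly heuristic argument. He also linearized the auxiliary equations: (4) is his system (1.15)–(1.17) with $(\mu_+,\mu_-,\nu)=u^{-2/3}(u^2p,-A,u^2n)$.

Grava, Its, Kapaev and Mezzadri proved part (a) [GIKM, Theorem 7.1]. They used Rumanov's nine-parameter Lax pair, its first integrals, and a gauge transformation. They then used the Stokes data of the Hastings–McLeod solution to obtain the formulas in (b) [GIKM, Proposition 7.2]. This main result assumes their Conjecture 1.8, that (5) has a unique smooth solution on $\mathbb R$ with
$$q\to-1,\qquad \alpha\to0\qquad(t\to+\infty).\tag{11}$$
They do not check that $G$ is bounded. Theorem 2(b) contains their conditional result, because the solution we construct is smooth and satisfies (11).

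Li [L] observed that (5) and (6) can be obtained by direct substitution. He found that (11) admits a two-parameter family of smooth solutions, singled out the correct one, and identified $x\approx-\sqrt t$ as the region where boundedness can fail. His treatment constructs three fundamental solutions by Picard iteration with Airy kernels, classifies the solutions at $+\infty$, and uses the same canonical Lax-pair solutions as [GIKM]. Its and Prokhorov [IP, §1.2] cite [L] as numerical evidence. They list as unproved the statement that the asymptotics in (b) determine a unique smooth solution.

The proof below has three new features.

1. We work in the basis $f,f_t,f_x$. The PDE is then verified by differentiating the β = 2 equation once in each variable. This replaces the second Lax pair, the first integrals and the gauge transformation.
2. In this basis the correct coefficients are simply the bounded ones. One positive integral equation gives existence, uniqueness, asymptotics and the absence of poles.
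3. The properties of $f,g$ follow from Gronwall's inequality and one monotonicity identity. This replaces the Stokes data. Such properties were obtained from the Riemann–Hilbert problem by Baik and Rains [BR]; see also [B, Lemma 1.4].

The general strategy, verifying a candidate and invoking uniqueness, is that of [BV] for β = 2, 4. Sections 2–5 prove Theorem 1, and Section 6 changes variables to give Theorem 2. Section 7, which the proofs do not need, confirms Li's finding that (8) cannot be replaced by (11).

### 1.4. Elementary asymptotics

As $t\to+\infty$ we have $u,u''\to0$, hence $u'\to0$ and $v\to0$. Therefore $v=\int_t^\infty u^2>0$, and $w>0$ on $\mathbb R$. For $t>0$ the function $u$ is convex, so $r>0$ there.

Replacing $u$ by its asymptotic form and using l'Hôpital's rule gives, for $\gamma>0$ and $k\ge0$,
$$\int_t^\infty s^{-k}\Big(\frac{u(s)}{u(t)}\Big)^\gamma ds\sim\frac{t^{-k-1/2}}\gamma\qquad(t\to+\infty).\tag{12}$$
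In particular $w\sim1/(2\sqrt t)$, and so $r\sim\sqrt t$.

As $t\to-\infty$ we have $v\sim t^2/4$, and
$$u^2,\ w,\ r^2,\ u'=O(|t|),\qquad \log E\sim-\tfrac{\sqrt2}3|t|^{3/2},\qquad \log\tau\sim-\tfrac1{36}|t|^3.\tag{13}$$

## 2. The differential identity

**Lemma 1.** *If $(A,n,p)$ solves (4), then $\mathcal L\big[\tau(Af+nf_t+pf_x)\big]=0$. This holds for any nonvanishing solution $u$ of Painlevé II, any solution of (2)–(3), and any $\tau$ with $3\tau'=v\tau$.*

*Proof.* From (2) and (3),
$$\begin{aligned}
f_{xx}&=u^2f_x-ug-(u'^2-x^2u^2)f+(x^2-t-u^2)(f_x-u^2f)=(x^2-t)f_x-f_t-vf,\\
f_{tt}&=u'g+u^2f-xug=f_x-2rf_t,\\
f_{tx}+xf_x&=uu'f-(tu+u^3+xu')g=wf_t-rf_x .
\end{aligned}$$
Put $M=\mathcal L+v$, so that $\mathcal L(\tau\phi)=\tau M\phi$. The first line says $Mf=2f_t$. Differentiate this in $t$ and in $x$, and use the other two lines:
$$Mf_t=2f_{tt}-f_x+u^2f=u^2f-4rf_t+f_x,\qquad Mf_x=2f_{tx}+2xf_x=2wf_t-2rf_x .$$
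Hence
$$M(Af+nf_t+pf_x)=(3A'+u^2n)f+(3n'+2A-4rn+2wp)f_t+(3p'+n-2rp)f_x=0.\qquad∎$$

## 3. The coefficients

**Lemma 2.** *System (4) has exactly one solution that is bounded at $+\infty$ and has $A(+\infty)=1$. It is positive on $\mathbb R$. As $t\to+\infty$, $n\sim1/(2\sqrt t)$ and $p\sim1/(4t)$. As $t\to-\infty$, $A,n,p=O(e^{Ct^2})$ for some $C$.*

*Proof.* Write (4) as
$$A'=-\tfrac13u^2n,\qquad (u^{4/3}n)'=-\tfrac23u^{4/3}(A+wp),\qquad (u^{2/3}p)'=-\tfrac13u^{2/3}n.\tag{14}$$
For bounded continuous functions on $[T,\infty)$, these equations together with $A(+\infty)=1$ are equivalent to
$$A=1+\frac13\int_t^\infty u^2n\,ds,\qquad n=\frac23\int_t^\infty\Big(\frac{u(s)}{u(t)}\Big)^{4/3}(A+wp)\,ds,\qquad p=\frac13\int_t^\infty\Big(\frac{u(s)}{u(t)}\Big)^{2/3}n\,ds .$$
This has the form $Z=(1,0,0)+KZ$ for $Z=(A,n,p)$. The operator $K$ preserves nonnegativity, and by (12) it has norm $O(T^{-1/2})$ in the supremum norm. For large $T$ there is therefore a unique bounded solution, $Z=\sum_{j\ge0}K^j(1,0,0)$. It is nonnegative, so the three equations give in turn $A\ge1$, $n>0$ and $p>0$. Since $A+wp\to1$, (12) gives the asymptotics of $n$, and then of $p$.

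The solution extends to $\mathbb R$ because (4) is linear. By (14), the functions $A$, $u^{4/3}n$ and $u^{2/3}p$ increase as $t$ decreases, for as long as all three are positive. Hence they remain positive on $(-\infty,T]$.

Finally, the coefficients of (4) are $O(|t|)$ at $-\infty$ by (13). Gronwall's inequality gives the last claim. ∎

## 4. The functions f and g

Write $t_-=\max(-t,0)$.

**Lemma 3.**

(i) *On $\mathbb R^2$ we have $0<f<1$, $\ 0<g<e^\theta$ and $f(x,t)=e^{\theta(x,t)}g(-x,t)$.*

(ii) *There is a constant $C$ such that $xg\le C(1+t_-)$ for all $x\ge1$ and $t\in\mathbb R$.*

(iii) *As $x\to+\infty$, $f\to1$ uniformly on each half-line $t\ge t_0$, and $xg\to u$ for each $t$.*

*Proof.* For $x$ in a compact interval containing $0$, the coefficients of (2) are $O(1+|t|)$. Gronwall's inequality in $x$ gives, on that interval,
$$|f|+|g|\le E(t)\,e^{C(1+|t|)}.$$
This controls both ends of the $t$-axis.

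- As $t\to-\infty$, $E$ decays faster than every exponential by (13). Hence so do $f$ and $g$.
- As $t\to+\infty$, $u$ and $u'$ decay faster than every exponential. By (2), $f_x\to0$ locally uniformly in $x$. Hence $f(x,t)\to E(+\infty)=1$.

(i) The vector $(f,g)$ never vanishes, being a nonzero solution of (2). So (3) gives
$$(e^{xt}fg)_t=e^{xt}u\,(f^2+g^2)>0 .$$
Since $e^{xt}fg\to0$ as $t\to-\infty$, we get $fg>0$ everywhere. Both factors are positive at $x=0$, hence everywhere. Then $f_t=ug>0$, so $f<1$.

By substitution, $e^{\theta(x,t)}\big(g(-x,t),f(-x,t)\big)$ solves (2). It agrees with $(f,g)$ at $x=0$, so the two pairs are equal. This gives the stated identity and also $g=e^\theta f(-x,t)<e^\theta$.

(ii) and (iii). Integrate $f_t=ug$ from $+\infty$, and $(e^{xt}g)_t=e^{xt}uf$ from $-\infty$. For $x>0$ this gives
$$1-f=\int_t^\infty u(s)g(x,s)\,ds,\qquad xg=\int_0^\infty e^{-y}\,u\big(t-\tfrac yx\big)\,f\big(x,t-\tfrac yx\big)\,dy .$$
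For $x\ge1$ we have $u(t-y/x)\le C(1+t_-+y)$, so the second formula gives (ii). The first formula then gives $1-f=O(1/x)$ uniformly for $t\ge t_0$. Dominated convergence in the second gives $xg\to u$. ∎

## 5. Proof of Theorem 1

Take $(A,n,p)$ from Lemma 2 and put
$$G=\tau(Af+nf_t+pf_x)=\tau\big[(A+u^2p)f+(n+rp-xp)\,ug\big].\tag{15}$$
This function is smooth, and $\mathcal LG=0$ by Lemma 1. It remains to check boundedness and (1).

**The region $t\ge1$.** For $x\le1$,
$$\theta=\tfrac23t^{3/2}-\tfrac13(x+\sqrt t)^2(2\sqrt t-x)\le\tfrac23t^{3/2}-\tfrac13(x+\sqrt t)^2 .$$
So Lemma 3(i) gives $ug\le Ct^{-1/4}e^{-(x+\sqrt t)^2/3}$. For $x\ge1$, Lemma 3(ii) gives $xug\le Cu$. Therefore, uniformly in $x\in\mathbb R$,
$$f_t=ug=O(t^{-1/4}),\qquad f_x=u^2f+(r-x)ug=O(t^{1/4}).$$
By Lemma 2,
$$G=\tau Af+O(t^{-3/4})\quad\text{uniformly in }x.$$
Thus $G$ is bounded in this region. By Lemma 3(iii), $G\to1$ as $x,t\to+\infty$.

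**The region $t\le T$, for any fixed $T$.** Here constants may depend on $T$. By (13) and Lemma 2, the cubic exponent in $\tau$ dominates all the other coefficients in (15). Hence
$$|G|\le Ce^{-|t|}\big(f+(1+|x|)g\big).$$
For $x\ge1$ the right side is bounded, by Lemma 3(i) and (ii).

For $x\le1$ we use $\theta(x,t)=\theta(x,T)+x(T-t)$. With $g<e^\theta$, this gives $g\le Ce^{|t|}e^{\theta(x,T)}$. The same bound holds for $f$. It is trivial for $|x|\le1$, and for $x\le-1$ Lemma 3 gives
$$f=e^{\theta(x,t)}g(-x,t)\le C(1+|t|)\,e^{\theta(x,T)}.$$
Therefore
$$|G|\le C(1+|x|)\,e^{x^3/3-xT}\qquad(x\le1,\ t\le T).$$
This is bounded, and it tends to $0$ as $x\to-\infty$ uniformly in $t\le T$.

**Conclusion.** The Bloemendal–Virág theorem gives $G=F(3^{-1/3}x,3^{-2/3}t;6)$. As $x\to+\infty$, Lemma 3(iii) and (15) give
$$G\to\tau\big[(A+u^2p)-u^2p\big]=\tau A.\qquad∎$$

## 6. Proof of Theorem 2

**The change of variables.** Given $(q,\alpha,\kappa)$ with $\kappa\ne0$, put
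$$a=\frac{\kappa u^{1/2}}\tau,\qquad P=\frac{1+q}2\,a,\qquad B=\alpha a .$$
Equation (6) says
$$3a'/a=-2\alpha-r(1+q).\tag{16}$$
By the product rule, (5) and (6) are therefore equivalent to
$$3a'=-2B-2rP,\qquad 3P'=-B-3rP,\qquad 3B'=-3rB-(t+2u^2)P-2u^2a .$$
Set $A=a-P$ and $N=B-rP$. Using $r'=r^2-t-2u^2$, the system becomes
$$3A'=-N,\qquad 3N'=-2rN-2u^2A-2wP,\qquad 3P'=-N-4rP.\tag{17}$$
With $N=u^2n$ and $P=u^2p$, this is (4). So solutions of (5)–(6) correspond bijectively to solutions of (4) with $A+u^2p\ne0$. The inverse map is
$$a=A+u^2p,\qquad q=\frac{u^2p-A}{a},\qquad \alpha=\frac{u^2(n+rp)}a,\qquad \kappa=\tau a\,u^{-1/2}.\tag{18}$$
Under (18), the functions (7) and (15) coincide.

**Part (a).** The computation above holds for any nonvanishing solution $u$ and any nonzero $\tau$ with $3\tau'=v\tau$. Apply Lemma 1.

**Part (b).** The solution in Lemma 2 is positive. So (18) gives a smooth solution of (5)–(6) on $\mathbb R$ with $|q|<1$. Lemma 2 also gives $\kappa u^{1/2}\to1$ and the stated asymptotics of $q$ and $\alpha$, which imply (8).

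Conversely, suppose a solution of (5) satisfies (8). The right side of (16) is then integrable at $+\infty$, so we may normalize $a\to1$. By (8), $n$ and $p$ are bounded and $A\to1$. Uniqueness follows from Lemma 2.

Theorem 1 now identifies (7) with $F(3^{-1/3}x,3^{-2/3}t;6)$ and gives $F_6(3^{-2/3}t)=\tau A=\frac{1-q}2\tau a$. Integrating (16) yields (9). Where $q\ne0$, the first equation of (5) reads
$$2\alpha+r(1+q)=3\frac{q'}q+2r\frac{1+q}q .$$
Since $q(+\infty)=-1$, this turns (9) into (10). ∎

**The wave function of [GIKM].** A column $(\psi_1,\psi_2)$ solves their Painlevé II Lax pair exactly when $(f,g)=e^{\theta/2}(\psi_2,-\psi_1)$ solves (2)–(3). The formula of their Theorem 7.1 is (7), with $(\psi_1,\psi_2)$ equal to $-i$ times the first column of their $\Psi_0$.

In their Proposition 7.2 this vector is the second column of the canonical solution $\Psi_0^{(6)}$. Its defining asymptotics give $(f,g)\to(1,0)$ as $x\to+\infty$. At most one solution of (2) has this limit, because the Wronskian of two solutions has the form $c(t)e^\theta$. Our pair has this limit by Lemma 3(iii), so it is the same as theirs.

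## 7. Condition (11) alone is not enough

We give a short proof of Li's finding [L] that the uniqueness in [GIKM, Conjecture 1.8] fails. It shows that Theorem 2(b) covers every solution of (5) for which the formulas are true.

**Proposition.** *System (5) has a two-parameter family of smooth solutions on $\mathbb R$ that satisfy (11). For every smooth solution on $\mathbb R$ other than that of Theorem 2(b), formula (9) fails, and (7) is not the Bloemendal–Virág solution.*

*Proof.* For a real solution of (17), let $W=A^2+e^{2t}(N^2+P^2)$. Then
$$\tfrac32W'=-(1+2u^2e^{2t})AN+e^{2t}\big[(3-2r)N^2-(1+2w)NP+(3-4r)P^2\big].$$
The bracket is nonpositive for large $t$, and $|AN|\le e^{-t}W$. So $W'\le Ce^{-t}W$ for large $t$, and $W$ is bounded on $[0,\infty)$. Thus every solution has $N,P=O(e^{-t})$, and $A$ converges at $+\infty$.

The solutions with $A(+\infty)=1$ form an affine plane. Consider those close to the solution of Lemma 2. They have $a=A+P>0$ on $[0,\infty)$, since that solution has $a\ge1$ and all solutions are bounded there. They are positive at $t=0$, and hence on $(-\infty,0]$ by (14). Through (18) they give smooth solutions of (5) that satisfy (11). These are distinct, because (16) and $a(+\infty)=1$ recover $a$ from $(q,\alpha)$.

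Now take any smooth solution of (5)–(6) on $\mathbb R$. The limit of (7) as $x\to+\infty$ is $\tau A$. The right side of (9), when defined, also equals $\tau A$ once we normalize $a\to1$. If $\tau A=F_6(3^{-2/3}t)$, then $A$ is the function of Theorem 1. Since $u,w>0$, the first two equations of (4) then determine $n$ and $p$. So the solution is that of Theorem 2(b). ∎
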